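\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vr}{{\bf r}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vrho}{{\bm\rho}}
\newcommand{\Ov}{\mathcal{O}}

\title{Analysis of the binding in the systems $QQ\bar q\bar q$ with the recoupling model without a fitted parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Recoupling Model describes the $X(3875)$ with a recoupling strength that is fitted close to its critical value. We replace the fitted amplitude by the four-quark flip-flop Hamiltonian, which contains only the meson potential. We prove that string recoupling alone then binds the $QQ\bar q\bar q$ system for every mass ratio and for every confining potential in a class ranging from the Coulomb to the oscillator shape, which includes all Cornell potentials. The earlier proof required a linear potential and $M/m>6402$. For oscillator confinement we add the Pauli principle and the hyperfine splitting. We prove that the $S$-wave systems $D_sD_s$, $D_sD_s^*$ and $D_s^*D_s^*$ are unbound in this model, and that in a finite interval of the splitting only the isoscalar channel of the $DD^*$ type is bound.
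\end{abstract}

\section{Introduction}

The LHCb has found a very narrow state $X(3875)$, also called $T_{cc}^+$, just below the $D^{*+}D^0$ threshold \cite{1}, whereas no peak is seen in $D_sD_s$ or $D_s^*D_s^*$ \cite{2}. Simonov \cite{3} attributed both facts to repeated exchange of the confining strings between two mesons. His extended Recoupling Model (RM) \cite{3,4} gives the amplitude
\begin{equation}
f_{12}(E)=\left[1-\frac{z}{(\nu_1-ik_1)(\nu_2-ik_2)}\right]^{-1},
\label{eq.1}
\end{equation}
where $k_i$ are the channel momenta, $\nu_i$ are computed from Gaussian wave functions, and $z$ is free. This explanation leaves three problems.

\begin{itemize}
\item {\bf The problem 1}. The existence of the state is an input. For equal thresholds and $\nu_1=\nu_2=\nu$, Eq.~(\ref{eq.1}) has a bound state only if $\sqrt z/\nu>1$. The values tried in \cite{3} correspond to $\sqrt z/\nu=0.97$ and $1.09$, and $z$ is also fitted in other applications \cite{5}. One has to show that recoupling is strong enough.

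\item {\bf The problem 2}. A weak attraction does not bind in three dimensions. The answer could therefore depend on the quark masses, on the Gaussian approximation, or on the gluon exchange inside the mesons, which is omitted in \cite{3}.

\item {\bf The problem 3}. The absence of the $D_sD_s$ and $D_s^*D_s^*$ states is ascribed in \cite{3} to the absence of recoupling between identical mesons. However, identical mesons do exchange their constituents, so the selection rule has to be derived from the dynamics.
\end{itemize}

Our purpose is to solve these problems in a model whose only interaction between the mesons is, as in \cite{3}, the exchange of strings. Let the quarks $1,2$ have mass $M$ and the antiquarks $3,4$ mass $m$, and let the strings always take the pairing of lower energy:
\begin{equation}
\begin{gathered}
H=T+V,\qquad V=\min(V_1,V_2),\\
V_1=v(r_{13})+v(r_{24}),\qquad V_2=v(r_{14})+v(r_{23}).
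\end{gathered}
\label{eq.2}
\end{equation}
Here $T$ is the nonrelativistic kinetic energy in the c.m. frame and $v$ is the meson potential. One may also read $M,m$ as the effective quark energies used in \cite{3}.

In the literature (\ref{eq.2}) is known as the flip-flop model. Lenz et al. \cite{6} introduced it for the oscillator and found a weakly bound state. For the linear potential no binding was found in \cite{7}, but the larger numerical basis of Vijande, Valcarce and Richard \cite{8} gave binding even at $M=m$. A Cornell potential was studied numerically, for selected masses, in \cite{9}. Versions with explicit colour are treated in \cite{9,10}, and the role of the mass ratio is reviewed in \cite{11}. The best analytic result known to us for a realistic string is due to Ay, Richard and Rubinstein \cite{12}. They proved binding for $v=\sigma r$ and $M/m>6402$, with the connected string added to the minimum in (\ref{eq.2}). They left open whether binding survives short-range and spin-dependent corrections.

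Below we remove the restriction on the masses, and we admit every potential with
\begin{equation}
v'>0,\qquad v(\infty)=\infty,\qquad r^2v'\ \text{nondecreasing},\qquad v'/r\ \text{nonincreasing}.
\label{eq.3}
\end{equation}
This class contains $\sigma r-\alpha/r$ for all $\sigma>0$, $\alpha\ge0$, as well as $\ln r$, $r^p$ with $0<p\le2$, and their positive combinations. The spin splitting is included for the oscillator.

Our trial function is a sum over the two pairings, as in the resonating group method and in the Hylleraas--Ore proof for the positronium molecule \cite{13}. The binding is of the geometric kind known from bent waveguides \cite{6,14}. The new step is to eliminate $v$ from the energy, which leaves a condition on the meson wave function alone. This is done in the next section.

\section{The Recoupling Model without a fitted parameter}

We assume throughout that $v$ is continuously differentiable for $r>0$, that $rv$ is bounded near $r=0$, and that $v\to+\infty$ with at most power growth. All this holds for the class (\ref{eq.3}). Let $\mu=Mm/(M+m)$, and let $\phi>0$ be the normalized ground state of $\vp^2/2\mu+v$, with energy $E_0$. In Appendix A1 we show that the spectrum of $H$ below $2E_0$ is discrete. A trial function with $\langle H\rangle<2E_0$ therefore proves that a bound state exists.

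\begin{theorem}
Suppose that $\phi$ has overlap $\Ov=\langle\phi,\gamma\rangle\ge0.975$ with some normalized Gaussian $\gamma\propto e^{-ar^2}$. Then $H$ has a bound state below $2E_0$, whatever the ratio $M/m$. Its wave function is even under $\vr_1\leftrightarrow\vr_2$ and under $\vr_3\leftrightarrow\vr_4$.
\end{theorem}

\begin{theorem}
For every potential of the class (\ref{eq.3}) and every $\mu$ there is a Gaussian with $\Ov>0.9776$. Hence $H$ has a bound state for all these potentials and all $M,m>0$.
\end{theorem}

Theorem 2 is proved in Appendix A2. The proof of Theorem 1 takes three steps.

\medskip\noindent{\bf Step 1. The trial function.} Introduce
\[
\vx=\vr_1-\vr_2,\qquad \vy=\vr_3-\vr_4,\qquad \vrho=\tfrac12(\vr_1+\vr_2-\vr_3-\vr_4),
\]
and $\vu=(\vx-\vy)/2$, $\vw=(\vx+\vy)/2$, $s=|\vu|$, $t=|\vw|$. The string vectors are $\vrho\pm\vu$ in the pairing 1 and $\vrho\pm\vw$ in the pairing 2, and
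\begin{equation}
T=\frac{\vp_x^2}{M}+\frac{\vp_y^2}{m}+\frac{\vp_\rho^2}{4\mu}
=\frac{\vp_\rho^2+\vp_u^2+\vp_w^2}{4\mu}+\frac12\Big(\frac1M-\frac1m\Big)\vp_u\cdot\vp_w .
\label{eq.4}
\end{equation}
Our trial function will be even in $\vu$, so the last term has zero average. In this section we choose the energy unit so that $4\mu=1$. Then $T$ may be replaced by $-\nabla^2$, the Laplacian being taken in $(\vrho,\vu,\vw)$.

Two free mesons have the normalized internal wave function
\[
\psi(\vrho,\vu)=\sqrt8\,\phi(\vrho+\vu)\,\phi(\vrho-\vu).
\]
For their relative motion take $k,\kappa>0$, put $K=k^2+\kappa^2$, and define $R$ by $\cot kR=-\kappa/k$, $\pi/2<kR<\pi$. Let $f(s)=\sin ks$ for $s\le R$ and $f(s)=\sin(kR)\,e^{-\kappa(s-R)}$ for $s>R$. Both $f$ and $f'$ are continuous. The trial function is $\Psi=\Psi_1+\Psi_2$, with
\begin{equation}
\Psi_1=\psi(\vrho,\vu)\frac{f(t)}{\sqrt{4\pi}\,t},\qquad
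\Psi_2=\psi(\vrho,\vw)\frac{f(s)}{\sqrt{4\pi}\,s}.
\label{eq.5}
\end{equation}
Both terms are positive. With $E=2E_0-\kappa^2$ they satisfy
\begin{equation}
\begin{aligned}
(-\nabla^2+V_1-E)\Psi_1&=K\theta(R-t)\Psi_1,\\
(-\nabla^2+V_2-E)\Psi_2&=K\theta(R-s)\Psi_2 .
\end{aligned}
\label{eq.6}
\end{equation}

\medskip\noindent{\bf Step 2. Elimination of the potential.} By (\ref{eq.6}) and the symmetry $\vu\leftrightarrow\vw$,
\[
\mathcal E\equiv\tfrac12\langle\Psi,(H-E)\Psi\rangle
=\int(\Psi_1^2+\Psi_1\Psi_2)\,[K\theta(R-t)+V-V_1].
\]
In the term with $\Psi_1^2$ we use $V\le V_1$. In the term with $\Psi_1\Psi_2$ we use $V\le V_1$ for $s<t$ and $V\le V_2$ for $s>t$. This gives
\begin{equation}
\mathcal E\le K\int_0^Rf^2ds+K\int_{t<R}\Psi_1\Psi_2+\int_{s>t}(V_2-V_1)\Psi_1\Psi_2 .
\label{eq.7}
\end{equation}
The potential is removed by another use of (\ref{eq.6}):
\begin{equation}
(V_2-V_1)\Psi_1\Psi_2=\Psi_1\nabla^2\Psi_2-\Psi_2\nabla^2\Psi_1
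+K[\theta(R-s)-\theta(R-t)]\Psi_1\Psi_2 .
\label{eq.8}
\end{equation}
For $s>t$ the square bracket equals $-1$ if $t<R<s$ and vanishes otherwise. It therefore reduces the domain of the second integral in (\ref{eq.7}) to $s,t<R$.

The function $\Psi_1$ does not depend on the direction of $\vw$, nor $\Psi_2$ on that of $\vu$. The angular integrals thus involve only the $S$-wave part of $\psi$,
\[
\chi(\vrho,s)=\frac{s}{\sqrt{4\pi}}\int d\Omega_u\,\psi(\vrho,\vu).
\]
Put $a_1=\chi(\vrho,s)f(t)$ and $a_2=f(s)\chi(\vrho,t)$. The terms with $\nabla_\rho^2$ in (\ref{eq.8}) integrate to zero. At fixed $\vrho$ the other derivative terms give
\begin{align*}
&\int_{s>t}\!ds\,dt\,\big[\partial_s(a_1\partial_sa_2-a_2\partial_sa_1)+\partial_t(a_1\partial_ta_2-a_2\partial_ta_1)\big]\\
&\qquad=2\int_0^\infty\!\chi f\,(f\,\partial_s\chi-\chi f')\,ds=-2\int_0^\infty(f^2)'\chi^2ds .
\end{align*}
Only the boundary $s=t$ contributes, and the last equality is an integration by parts. Altogether
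\begin{equation}
\mathcal E\le K\int_0^Rf^2ds+\int d^3\rho\left[K\Big(\int_0^Rf\chi\,ds\Big)^2-2\int_0^\infty(f^2)'\chi^2ds\right].
\label{eq.9}
\end{equation}

Now let $\kappa\to0$, so that $R\to R_0=\pi/2k$. By dominated convergence the right side of (\ref{eq.9}) tends to $(\pi k/4)(1-\zeta)$, where
\begin{equation}
\zeta=\langle\psi,X\psi\rangle,\qquad
X=\frac8\pi\,\theta(R_0-s)\sin2ks-|\hat f\rangle\langle\hat f| .
\label{eq.10}
\end{equation}
Here $\hat f=\sqrt{4k/\pi}\,\theta(R_0-s)\sin ks$ has unit norm. The operator $X$ acts on the variable $s$ of $\chi$, and is zero on the higher partial waves in $\vu$.

If $\zeta>1$ for some $k$, then $\mathcal E<0$ for small $\kappa$ and there is a bound state. This sufficient condition replaces the condition $\sqrt z/\nu>1$ of the extended RM. Unlike $z$, the number $\zeta$ is determined by the meson wave function.

\medskip\noindent{\bf Step 3. The bound on $\zeta$.} Choose the length unit so that $\gamma\propto e^{-r^2/4}$, and take $k=2/5$. The function
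\[
\Gamma=\sqrt8\,\gamma(\vrho+\vu)\gamma(\vrho-\vu)\propto e^{-(\rho^2+s^2)/2}
\]
is normalized, and $\langle\psi,\Gamma\rangle=\Ov^2$. Thus $\psi=\Ov^2\Gamma+\sqrt{1-\Ov^4}\,\Gamma_\perp$, where $\Gamma_\perp$ is a unit vector orthogonal to $\Gamma$. The moments $X_1=\langle\Gamma,X\Gamma\rangle$ and $X_2=\|X\Gamma\|^2$ are computed in Appendix A1:
\begin{equation}
X_1>1.605,\qquad X_2<2.943 .
\label{eq.11}
\end{equation}
Hence $|\langle\Gamma_\perp,X\Gamma\rangle|\le(X_2-X_1^2)^{1/2}<0.606$.

The first term of $X$ is nonnegative and the second is minus a projector, so $X+1\ge0$. The Schwarz inequality for $X+1$ gives
\begin{equation}
\zeta+1\ge\frac{\langle\psi,(X+1)\Gamma\rangle^2}{X_1+1}
\ge\frac{\big(2.605\,\Ov^2-0.606\sqrt{1-\Ov^4}\big)^2}{2.605}.
\label{eq.12}
\end{equation}
For $\Ov\ge0.975$ the last expression increases with $\Ov$, and at $\Ov=0.975$ it exceeds $2.01$. So $\zeta>1$, which proves Theorem 1. The Gaussian serves only as a reference vector here, and the meson wave function in (\ref{eq.5}) is exact.

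\section{Application to the $QQ\bar q\bar q$ ground state and to the systems $DD^*$ and $D_sD_s$}

{\bf Example 1. The spin-averaged ground state.}

\medskip
The bounds that follow from (\ref{eq.12}) are listed in Table~\ref{tab.01}. For the linear potential we use Eckart's inequality $1-\Ov^2\le(E_G-E_0)/(E_1-E_0)$ \cite{15}. In units of $(\sigma^2/2\mu)^{1/3}$ the two lowest $S$ levels are $E_0=2.3381$ and $E_1=4.0879$, and the best Gaussian has $E_G=3(3/2\pi)^{1/3}=2.3448$. Therefore $1-\Ov^2<0.0039$.

\begin{table}[h!]
\caption{Lower bounds on the overlap and on the recoupling strength, valid for all masses. Binding follows from $\zeta>1$.}
\label{tab.01}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$v(r)$ & oscillator & linear & any potential of the class (\ref{eq.3})\\ \hline
$\Ov$ & 1 & 0.998 & 0.9776\\
$\zeta$ & 1.60 & 1.47 & 1.05\\ \hline
\end{tabular}
\end{center}
\end{table}

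Adding the connected string to the minimum in (\ref{eq.2}) can only lower the energy, and for $v=\sigma r$ it does not lower the threshold (Appendix A1). The stability theorem of \cite{12} therefore holds for all mass ratios. The last column shows that no attractive Coulomb term in $v$, however strong, destroys the bound state of (\ref{eq.2}).

\medskip\noindent
{\bf Example 2. The systems $DD^*$, $D_sD_s$, $D_sD_s^*$ and $D_s^*D_s^*$.}

\medskip
Take $v=\mu\omega^2r^2/2$, for which Gaussian wave functions like those of \cite{3} are exact. Let $\Delta\ge0$ be the mass difference between the vector meson ($V$) and the pseudoscalar meson ($P$). We use the Hamiltonian $H+\Delta\,n$, where $n$ counts the spin-one pairs in the pairing chosen by the strings. The pairing 1 is chosen when $\vx\cdot\vy>0$. With $\eta={\rm sign}(\vx\cdot\vy)$ and the quark spins $\vs_i$, one has
\begin{equation}
n=\tfrac32+\tfrac12(\vs_1+\vs_2)\cdot(\vs_3+\vs_4)+\tfrac12\,\eta\,(\vs_1-\vs_2)\cdot(\vs_3-\vs_4).
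\label{eq.13}
\end{equation}

The sign of the recoupling must be specified as part of the model. We take it positive, like the overlap $1/3$ of the two colour-singlet pairings. The string state is then symmetric, and the space-spin-flavour function is antisymmetric in $1,2$ and in $3,4$.

We consider the invariant sector that is even under $(\vx,\vy)\to(-\vx,-\vy)$. It contains the $S$ wave of two ground-state mesons. A spatial function in this sector has a part $\Psi_+$, even in $\vx$ and in $\vy$, and a part $\Psi_-$, odd in each. The Pauli principle leaves the four channels of Table~\ref{tab.02}.

\begin{table}[h!]
\caption{The channels with total spin $S$. Symmetric light flavour means $\bar s\bar s$ or $I=1$, and $n_0$ is the value of $n$ at the lowest threshold.}
\label{tab.02}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
flavour & $S$ & \multicolumn{2}{c|}{$(S_{12},S_{34})$} & threshold & $\langle n-n_0\rangle$\\
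 & & $\Psi_+$ & $\Psi_-$ & & \\ \hline
symmetric & 0 & $(0,0)$ & $(1,1)$ & $PP$ & $\frac12\|\sqrt3\,\Psi_+-\eta\Psi_-\|^2$\\
symmetric & 1 & -- & $(1,1)$ & $PV$ & 0\\
symmetric & 2 & -- & $(1,1)$ & $VV$ & 0\\
$I=0$ & 1 & $(0,1)$ & $(1,0)$ & $PV$ & $\frac12\|\Psi_+-\eta\Psi_-\|^2$\\ \hline
\end{tabular}
\end{center}
\end{table}

The last column follows from (\ref{eq.13}), whose last term changes both $S_{12}$ and $S_{34}$. In the first channel $n$ has the diagonal elements $\frac32,\frac12$ and the eigenvalues $0,2$. In the last channel it has the diagonal elements $\frac32,\frac32$ and the eigenvalues $1,2$. This fixes the off-diagonal elements up to a phase convention. We call a channel bound if it has a level below its lowest threshold.

\begin{theorem}
For all $M,m>0$ there is a number $\Delta_0$, with $0<\Delta_0\le\omega/5$, such that:

(a) the flavour-symmetric channels with $S=1$ and $S=2$ are never bound;

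(b) the $PP$ channel is bound if and only if $\Delta<\Delta_0$;

(c) the isoscalar $PV$ channel is bound for all $\Delta<3\Delta_0$.
\end{theorem}

\noindent{\bf Proof.} Let $q[\Psi]=\langle\Psi,(H-2E_0)\Psi\rangle$. The energy measured from the threshold is $q[\Psi_+]+q[\Psi_-]+\Delta\langle n-n_0\rangle$. We denote it by $q^{PP}_\Delta$ in the first channel and by $q^{PV}_\Delta$ in the last. Since $n\ge n_0$, the spectrum below each threshold is discrete, and a channel is bound exactly when this form takes a negative value. In Appendix A3 we prove
\begin{equation}
q[\Psi_-]\ge0,\qquad\text{and}\qquad q^{PP}_\Delta\ge0\ \ \text{for}\ \ \Delta\ge\omega/5 .
\label{eq.14}
\end{equation}
The first inequality gives (a).

The form $q_\Delta^{PP}$ is continuous and nondecreasing in $\Delta$. For small $\Delta$ it is negative when $\Psi_+$ is the bound state of Theorem 1 and $\Psi_-=0$. Together with (\ref{eq.14}) this gives (b) and the limits on $\Delta_0$.

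Finally, Table~\ref{tab.02} shows that
\[
q^{PV}_{3\Delta}\big[\Psi_+,\Psi_-/\sqrt3\big]
=q^{PP}_\Delta[\Psi_+,\Psi_-]-\tfrac23\,q[\Psi_-]\le q^{PP}_\Delta[\Psi_+,\Psi_-].
\]
Binding of $PP$ at the splitting $\Delta$ thus implies binding of the isoscalar $PV$ at $3\Delta$. This is (c). \hfill$\square$

\medskip
For $\Delta_0\le\Delta<3\Delta_0$ the only bound channel has $I=0$ and $S=1$, as the $X(3875)$ does. Moreover, if the isoscalar level just reaches its threshold, then $\Delta\ge3\Delta_0$, and the other three channels with the same masses are unbound.

For the charmed mesons $\Delta\approx0.14$~GeV, so $\Delta\ge\omega/5$ holds for $\omega\le0.7$~GeV. This covers the observed orbital excitation energy, about $0.45$~GeV. It also covers $\omega=\delta^2/\mu\approx0.66$~GeV, obtained from the Gaussian parameter $\delta=0.48$~GeV and the reduced energy $\mu\approx0.35$~GeV of \cite{3}. The model therefore has no $S$-wave bound state of $D_sD_s$ or of spin-two $D_s^*D_s^*$, in agreement with \cite{2}. It also has none in $DD$, in the isovector $DD^*$ system, or in $D_sD_s^*$, where a partner of the $X(3875)$ was suggested in \cite{3}.

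\section{Conclusions}

The problem 1 is solved by the inequality (\ref{eq.9}). It replaces the fitted parameter $z$ by the calculable strength $\zeta$, which we have shown to exceed the critical value.

The problem 2 is solved by Theorems 1 and 2. The bound state exists for all quark masses and for the whole class (\ref{eq.3}), with exact meson wave functions.

The problem 3 is solved, for oscillator confinement, by Theorem 3. Identical mesons do recouple, and $D_sD_s$ would be bound if the hyperfine splitting were absent. The splitting removes this state, while the Pauli principle prevents binding in $D_sD_s^*$ and in spin-two $D_s^*D_s^*$.

These are theorems about the Hamiltonian (\ref{eq.2}), in which the strings rearrange adiabatically. Models with non-adiabatic colour bind less \cite{10}. Theorem 3 depends on the chosen sign of the recoupling, and it does not exclude virtual states or resonances. We have not shown that the isoscalar level survives at the physical $D^*$--$D$ splitting, so the mass and width of the $X(3875)$ are not predicted. The hidden-charm state $Z_c(3900)$, also discussed in \cite{3}, is not treated here.

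\section*{Appendix A1. The threshold and the calculation of the moments $X_1,X_2$}
\setcounter{equation}{0}\def\theequation{A1.\arabic{equation}}

{\bf The threshold.} By Persson's theorem \cite{16}, the essential spectrum begins at the limit of $\inf\langle H\rangle$ over normalized functions supported outside a growing ball. We show that this limit is at least $2E_0$.

Choose $c>0$ with $v\ge-c/r$, and let $U=c\sum1/r_{ij}$, summed over the four quark-antiquark pairs. Hardy's inequality gives $U^2\le c'T$ for some $c'$. For a large $C$ choose $L$ such that $v\ge3C$ for $r\ge L$. Put $v_C=\min(v,C)$ and $V_1^C=v_C(r_{13})+v_C(r_{24})$, so that $V_1^C\le\min(V_1,2C)$.

Let $R_1^2=\rho^2+s^2$ and $R_2^2=\rho^2+t^2$. If $R_2\ge L$, one of $r_{14},r_{23}$ is at least $L$. Hence
\[
V_2\ge3C-U\ge V_1^C+C-U\ge V_1^C-\frac{U^2}{4C}.
\]
On functions supported in this region one therefore has
\[
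H\ge\Big(1-\frac{c'}{4C}\Big)T+V_1^C\ge2E_C ,
\]
where $E_C$ is the lowest energy of $(1-c'/4C)\,\vp^2/2\mu+v_C$. Since $v$ confines, $E_C\to E_0$ as $C\to\infty$. The same bound holds for $R_1\ge L$.

Outside a large ball we join the two regions by a partition $J_1^2+J_2^2=1$. The $J_i$ are smooth functions of $R_1/R_2$, supported in $R_1\le2R_2$ and in $R_2\le2R_1$. The localization error is $O(1/(R_1^2+R_2^2))$, which proves the claim. For $v=\sigma r$ the connected string has energy at least $\sigma L\ge3C$ in both regions, so it does not affect the argument.

\medskip\noindent{\bf The moments.} The radial function of $\Gamma$ in the variable $s$ is $\chi_0=2\pi^{-1/4}se^{-s^2/2}$. From (\ref{eq.10}),
\begin{equation}
X_1=\frac8\pi I_1-I_3^2,\qquad X_2=\frac{64}{\pi^2}I_2-\frac{16}\pi I_3I_4+I_3^2 .
\label{A1.1}
\end{equation}
Here $I_1,\dots,I_4$ are the integrals over $0<s<R_0$ of $\chi_0^2\sin2ks$, $\chi_0^2\sin^22ks$, $\chi_0\hat f$ and $\chi_0\hat f\sin2ks$. If the sines are continued beyond $R_0$ and the integrals extended to infinity, one finds for $k=2/5$
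\begin{align*}
I_1^\infty&=\frac2{\sqrt\pi}\sum_{j\ge0}\frac{(-1)^j(j+1)!}{(2j+1)!}(2k)^{2j+1}=0.72753,\\
I_2^\infty&=\tfrac12\big[1-(1-8k^2)e^{-4k^2}\big]=0.57382,\\
I_3^\infty&=(2k)^{3/2}\pi^{-1/4}e^{-k^2/2}=0.49614,\\
I_4^\infty&=2k^{1/2}\pi^{-3/4}\,[G(k)-G(3k)]=0.40791,
\end{align*}
each to within $10^{-5}$. In the last line
\[
G(p)=\int_0^\infty se^{-s^2/2}\cos ps\,ds=1+\sum_{j\ge1}\frac{(-p^2)^j}{(2j-1)!!},
\]
with $G(0.4)=0.84827$ and $G(1.2)=0.08730$. Both series alternate, so their remainders are bounded by the first omitted term.

The tails obey $\int_{R_0}^\infty\chi_0\,ds=2\pi^{-1/4}e^{-R_0^2/2}<7\cdot10^{-4}$ and $\int_{R_0}^\infty\chi_0^2\,ds<2\cdot10^{-6}$. Therefore
\[
I_1>0.7275,\qquad I_2<0.5739,\qquad 0.495<I_3<0.497,\qquad I_4>0.407 .
\]
Inserting these bounds in (\ref{A1.1}) gives (\ref{eq.11}).

\section*{Appendix A2. The overlap of the meson wave function with a Gaussian}
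\setcounter{equation}{0}\def\theequation{A2.\arabic{equation}}

We first show that in the class (\ref{eq.3}) the function $\ln\phi$ is concave in $r$ and convex in $r^2$. Properties of this kind are known from the work of Baumgartner, Grosse, Martin and Common \cite{17}; we include a proof.

Set $2\mu=1$. The functions $\phi$, $\phi'$ and $r\phi''$ are bounded at the origin and decay faster than any exponential. The derivative $(r^2\phi')'=r^2(v-E_0)\phi$ changes sign once, from minus to plus, and $r^2\phi'$ vanishes at $0$ and $\infty$. Hence $W=-\phi'/\phi>0$. Differentiating $W^2-W'-2W/r=v-E_0$ and putting $Y=W/r$, one finds
\begin{equation}
(r^2\phi^2W')'=\phi^2(2W-r^2v'),\qquad (r^4\phi^2Y')'=r^4\phi^2(2Y^2-v'/r).
\label{A2.1}
\end{equation}
Both $r^2\phi^2W'$ and $r^4\phi^2Y'$ vanish at $0$ and $\infty$.

Suppose that $W'<0$ on some maximal interval. There $2W-r^2v'$ decreases, so the derivative of $r^2\phi^2W'$ can change sign only from plus to minus. Since $r^2\phi^2W'$ vanishes at both ends of the interval, it is nonnegative inside, which is a contradiction. Similarly, on a maximal interval with $Y'>0$ the function $2Y^2-v'/r$ increases, which forces $r^4\phi^2Y'\le0$. Thus $W'\ge0$ and $Y'\le0$ everywhere, as claimed.

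Next we compare $\phi$ with an exponential. Define the normalized functions
\[
\varepsilon_\lambda=(\lambda^3/\pi)^{1/2}e^{-\lambda r},\qquad
\gamma_\lambda=(\lambda^2/2\pi)^{3/4}e^{-\lambda^2r^2/4},
\]
and let $F=(\phi+\varepsilon_\lambda)/\gamma_\lambda$. Each of the two terms of $F$ has a logarithm convex in $r^2$, so $F$ is convex in $r^2$.

The function $\ln(\phi/\varepsilon_\lambda)$ is concave in $r$ and tends to $-\infty$. Its maximum is positive, because $\phi$ and $\varepsilon_\lambda$ have equal norms. The set where $\phi\ge\varepsilon_\lambda$ is therefore an interval $[r_1,r_2]$, with $0\le r_1<r_2<\infty$, whose ends depend continuously on $\lambda$. Note that $\varepsilon_\lambda/\gamma_\lambda=c_0\exp(\lambda^2r^2/4-\lambda r)$ with a constant $c_0$.

For small $\lambda$ one has $\phi(0)>\varepsilon_\lambda(0)$ and $\phi(4/\lambda)<\varepsilon_\lambda(4/\lambda)$. Then $r_1=0$ and $\lambda r_2<4$, so $F(r_2)<2c_0<F(r_1)$. For large $\lambda$ one has $0<r_1<1<r_2$. Then $\phi=\varepsilon_\lambda$ at both ends and $\lambda(r_1+r_2)>4$, so $F(r_2)>F(r_1)$.

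Hence there is a $\lambda$ with $F(r_1)=F(r_2)\equiv F_0$. By convexity $F\le F_0$ inside the interval and $F\ge F_0$ outside it. Using the equality of the norms again, we obtain
\[
\langle\phi-\varepsilon_\lambda,\gamma_\lambda\rangle
=\int d^3r\,(\phi^2-\varepsilon_\lambda^2)\Big(\frac1F-\frac1{F_0}\Big)\ge0 .
\]
Therefore
\begin{equation}
\langle\phi,\gamma_\lambda\rangle\ge\langle\varepsilon_\lambda,\gamma_\lambda\rangle
=\frac{4\sqrt\pi}{(2\pi)^{3/4}}\big[6\sqrt\pi\,e\,{\rm erfc}(1)-4\big]=0.97762\ldots,
\label{A2.2}
\end{equation}
which proves Theorem 2.

\section*{Appendix A3. The lower bounds for the oscillator}
\setcounter{equation}{0}\def\theequation{A3.\arabic{equation}}

To prove (\ref{eq.14}) we use the linearity of $H$ in the inverse masses, an idea familiar from the hydrogen molecule \cite{11}. By (\ref{eq.4}),
\[
H=\frac\mu m H_y+\frac\mu M H_x,\qquad H_y=\frac{\vp_y^2}\mu+\frac{\vp_\rho^2}{4\mu}+V,
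\]
where $H_x$ is obtained by $\vx\leftrightarrow\vy$. The two weights add up to one. The potential, the spin term and the parities of $\Psi_\pm$ are unchanged by $\vx\leftrightarrow\vy$. It is therefore enough to prove (\ref{eq.14}) for $H_y$, at fixed $\vx$.

Let $\ell=|\vx|$, let $\tau$ be the component of $\vy$ along $\vx$, and let $\vy_\perp$ be the transverse part. Then $\eta={\rm sign}\,\tau$ and
\[
V=\mu\omega^2\big[\rho^2+\tfrac14y_\perp^2+\tfrac14(|\tau|-\ell)^2\big].
\]
The oscillator in $\vrho$ has energy at least $3\omega/2$, and $2E_0=3\omega$. In the length unit $(\mu\omega/2)^{-1/2}$ one obtains
\begin{equation}
\frac2\omega(H_y-2E_0)\ge\big[-\nabla_\perp^2+y_\perp^2-2\big]+\big[-\partial_\tau^2+(|\tau|-\ell)^2-1\big].
\label{A3.1}
\end{equation}

Parity in $\vy_\perp$ is conserved, also by the spin term. On functions odd in $\vy_\perp$ the first bracket is at least $2$ and the second at least $-1$, so (\ref{eq.14}) holds. On functions even in $\vy_\perp$ we drop the first bracket, which is nonnegative. In this case $\Psi_+$ is even in $\tau$, while $\Psi_-$ is odd and vanishes at $\tau=0$. It remains to study, on the half-line, the form
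\[
h[g]=\int_0^\infty\big[|g'|^2+(\xi^2-1)|g|^2\big]d\tau,\qquad \xi=\ell-\tau .
\]

For a continuous piecewise linear function $b(\xi)$, expanding $\int_0^\infty|g'+bg|^2d\tau\ge0$ gives
\begin{equation}
\int_0^\infty\Big[|g'|^2+\Big(b^2+\frac{db}{d\xi}\Big)|g|^2\Big]d\tau\ge b(\ell)\,|g(0)|^2 .
\label{A3.2}
\end{equation}
With $b=-\xi$ this reads
\begin{equation}
h[g]\ge-\ell\,|g(0)|^2 ,
\label{A3.3}
\end{equation}
and $q[\Psi_-]\ge0$ follows.

Next take $b=\max(0.47-\xi/2,\ 0.405-\xi/4,\ 0.27,\ \xi/3)$. On each of its four pieces $b^2+db/d\xi\le\xi^2-\frac15$:
\begin{itemize}
\item for $\xi<0.26$ the difference is $0.75\xi^2+0.47\xi+0.0791$, which has no real zero;
\item for $0.26<\xi<0.54$ the left side is at most $-0.1344$ and the right side at least $-0.1324$;
\item for $0.54<\xi<0.81$ the left side is $0.0729$ and the right side at least $0.0916$;
\item for $\xi>0.81$ the inequality reduces to $\xi^2\ge0.6$.
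\end{itemize}
Since $b(\ell)\ge\ell/3$, Eq.~(\ref{A3.2}) yields
\begin{equation}
h[g]+\tfrac45\|g\|^2\ge\tfrac13\,\ell\,|g(0)|^2 .
\label{A3.4}
\end{equation}

Finally, rotate to $g_P=\frac12(\Psi_++\sqrt3\,\Psi_-)$ and $g_V=\frac12(\sqrt3\,\Psi_+-\Psi_-)$. The half-line contribution to $(2/\omega)\,q_\Delta^{PP}$ is at least $h[g_P]+h[g_V]+(4\Delta/\omega)\|g_V\|^2$. For $\Delta\ge\omega/5$, Eqs.~(\ref{A3.3}) and (\ref{A3.4}) bound this from below by
\[
\ell\,\Big(-\frac14+\frac13\cdot\frac34\Big)|\Psi_+(0)|^2=0 .
\]
This completes the proof of (\ref{eq.14}).

\end{document}
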